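\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniqueness and non-uniqueness of GPT-vanishing structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study in how many ways $N$ concentric homogeneous coatings with given radii can cancel the first $N$ generalized polarization tensors (GPTs) of a ball with given conductivity. Sun and Deng gave an existence theorem and asked whether the solution is unique. We show that the answer is negative in every dimension $d\ge3$ and for every $N\ge2$. Uniqueness fails, for an open interval of core conductivities, for \emph{every} choice of radii whose outer-to-inner ratio is at most $1+\kappa_dN/\log\log(8N)$. For thin coatings we reduce the count to one explicit scalar equation. It gives at least three solutions for core conductivities between a threshold of order $N^{2-d}$ and the background value, and exactly one below the threshold. We also prove existence and global uniqueness for every core, for proportional radii in the plane and for well separated radii in all dimensions. All coatings obtained have finite positive conductivity.
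\end{abstract}

\section{Introduction}

Let $H$ be harmonic in $\R^d$, $d\ge2$, and let $\varphi$ solve
\begin{equation}\label{pde}
\begin{cases}
\nabla\cdot(\sigma\nabla\varphi)=0&\text{in }\R^d,\\
(\varphi-H)(x)=O(|x|^{1-d})&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\sigma=1$ outside a bounded inclusion. The GPTs are the coefficients of the multipole expansion of $\varphi-H$. The more of them vanish, the harder the inclusion is to detect from far away.

Cloaking by a change of variables needs singular materials \cite{GLU}, and its regularization at scale $\rho$ leaves an error of order $\rho^d$ \cite{KSVW}. Ammari, Kang, Lee and Lim \cite{AKLL} reduced the error to order $\rho^{d+2N}$ by means of concentric coatings that cancel the GPTs up to order $N$. Heumann and Vogelius \cite{HV} extended the scheme and gave evidence for the solvability of its equations. Gemida and Lim \cite{GL} use such coatings to design cloaking laminates.

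The closest earlier work is that of Sun and Deng \cite{SD}. Their main theorems state that for $d=2,3$, any radii and any core, the equations have at least one solution with interface contrasts in $[-1,1]$. They prove local uniqueness for weak or small cores, and global uniqueness in one case: the plane, proportional radii and an insulating core. In \cite[Section 6]{SD} they ask whether the geometry and the core always determine the coatings. Deng, Liu and Tao \cite{DLT} have since constructed noncircular planar structures. Their uniqueness results are local for $N\ge2$, and they list global uniqueness as open. For the related radial inverse problem in the disk, Alberti, Petit, Poon and Waldspurger \cite{APPW} prove injectivity for two unknowns, and conditionally for more.

We answer the question of \cite{SD} in the negative for $d\ge3$. The failure is not confined to special geometries. It occurs for all ways of dividing a fixed shell into sufficiently many layers. The cause appears when the degree $n$ of the incident harmonic is continued to $n=-(d-2)/2$. There the right side of the radial Riccati equation is a positive multiple of a square, so oscillations of either sign in the coatings shift the response in the same direction. In the plane this term is absent. We also count the solutions for thin coatings and give two classes of radii for which uniqueness holds with every core. Uniqueness for arbitrary radii remains open in the plane, and for the insulating core when $d\ge3$.

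Several of our tools are borrowed. Brouwer degree was brought to this problem in \cite{SD}, although we use none of the theorems of that paper. Continuation in the degree goes back to Regge \cite{Re}, and the Riccati equation is that of layer stripping \cite{Sy}. Section 6.1 uses the Schur algorithm in the form of \cite{TT}. Section 6.2 adapts Darlington's synthesis of ladder networks \cite{Da}; see \cite{BDGM} for Stieltjes continued fractions in layered impedance tomography.

Section 2 reduces \eqref{pde} to a radial system, and Section 3 states the results. Section 4 treats well separated radii. The main theorem is proved in Section 5. Section 6 deals with proportional radii and thin coatings, and Section 7 gives an explicit example.

\section{The radial system and GPTs}

Fix radii $r_1>\dots>r_{N+1}>0$. The conductivity is $\sigma_0=1$ for $|x|>r_1$ and $\sigma_j\in(0,\infty)$ for $r_{j+1}<|x|<r_j$, $1\le j\le N$. The core $|x|<r_{N+1}$ has conductivity $s=\sigma_{N+1}\in[0,\infty]$, where $0$ and $\infty$ mean an insulator and a perfect conductor.

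If $H=r^n\mathcal Y_n$ with $\mathcal Y_n$ a spherical harmonic of degree $n\ge1$, then
\[
\varphi=(r^n+m_nr^{-n-d+2})\mathcal Y_n\qquad\text{for }r>r_1.
\]
The contracted GPTs are diagonal, and those of order $n$ are nonzero multiples of $m_n$. The structure is \emph{$N$-GPT-vanishing} if $m_1=\dots=m_N=0$. For given radii, let $\V(s)$ be the set of all $(\sigma_1,\dots,\sigma_N)\in(0,\infty)^N$ with this property.

Throughout the paper we write
\begin{gather*}
\beta=\frac{d-2}2,\qquad k=n+\beta,\qquad k_j=j+\beta,\qquad R=\frac{r_1}{r_{N+1}},\qquad L=\log R,\\
t=\log\frac r{r_{N+1}},\qquad t_j=\log\frac{r_j}{r_{N+1}},\qquad h_j=t_j-t_{j+1}.
\end{gather*}
Regard $\sigma$ as a step function of $t\in[0,L]$. For $n\in\mathbb C$ let $(u,w)$ solve
\begin{equation}\label{ode}
u'=\frac n\sigma\,w,\qquad w'=(n+2\beta)\sigma u-2\beta w,\qquad (u,w)(0)=(1,s),
\end{equation}
with initial value $(0,1)$ if $s=\infty$. For $n\ge1$ both components are positive when $t>0$. Define the entire function
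\[
f(n)=w(L)-u(L).
\]

\begin{lemma}\label{basic}
We have $\sigma\in\V(s)$ if and only if $f(1)=\dots=f(N)=0$. For two structures $\sigma,\tilde\sigma$ with the same radii,
\begin{equation}\label{green}
e^{2\beta L}(w\tilde u-u\tilde w)(L)=(w\tilde u-u\tilde w)(0)+\sum_{j=1}^NE_{nj}(\sigma_j-\tilde\sigma_j),
\end{equation}
where
\[
E_{nj}=\int_{t_{j+1}}^{t_j}e^{2\beta t}\Big((n+2\beta)u\tilde u+n\frac{w\tilde w}{\sigma_j\tilde\sigma_j}\Big)dt.
\]
At a point of $\V(s)$, the Jacobian matrix of $\sigma\mapsto(f(1),\dots,f(N))$ equals $(E_{nj})$ with $\tilde\sigma=\sigma$, up to positive row factors.
\end{lemma}

\begin{proof}
Up to a common factor, $u$ is the radial part of $\varphi$ and $w=\sigma r\partial_ru/n$. Outside the inclusion $w-u$ is a nonzero multiple of $m_nr^{-n-2\beta}$, which proves the first claim. Differentiating $e^{2\beta t}(w\tilde u-u\tilde w)$ gives \eqref{green}. If $\tilde\sigma\in\V(s)$ and $1\le n\le N$, its left side is $e^{2\beta L}\tilde u(L)f(n)$. Letting $\sigma\to\tilde\sigma$ gives the last claim.
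\end{proof}

\section{Main results}

\subsection{Two dimensions}

\begin{theorem}\label{plane}
Let $d=2$ and $s\in[0,\infty]$. Then $\V(s)$ has exactly one element in each of the following cases:
\begin{enumerate}
\item[(a)] the ratios $r_j/r_{j+1}$, $1\le j\le N$, are all equal;
\item[(b)] $r_j\ge\Lambda_2r_{j+1}$ for all $j$, where $\Lambda_2$ is an absolute constant;
\item[(c)] $N\ge2$, $s\ne1$ and $R\le R_0$, where $R_0=R_0(N,s)>1$.
\end{enumerate}
\end{theorem}

Uniqueness in case (a) with $s=0$ is \cite[Theorem 6.1]{SD}.

\subsection{Three and more dimensions}

Our main theorem places no condition on the positions of the intermediate interfaces.

\begin{theorem}\label{main}
For every $d\ge3$ there is $\kappa_d>0$ with the following property. Let $N\ge2$, and let the radii satisfy
\begin{equation}\label{crowded}
\frac{r_1}{r_{N+1}}\le1+\frac{\kappa_dN}{\log\log(8N)}.
\end{equation}
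Then $\V(s)$ has at least two elements for every $s$ in some open interval containing $1$. In particular, there is an inhomogeneous $N$-GPT-vanishing structure whose core has the background conductivity.
\end{theorem}

For example, the equally spaced radii $r_j=2-(j-1)/N$ and the proportional radii $r_j=2^{1-(j-1)/N}$ satisfy \eqref{crowded} for all large $N$. So Theorem \ref{plane}(a) is false in three dimensions, and there the uniqueness for weak cores in \cite[Corollary 4.1]{SD} is in general only local.

For thin coatings we can locate the transition.

\begin{theorem}\label{thin}
Let $d\ge3$ and $N\ge2$. There is $s_*=s_*(d,N)\in(0,1)$, with
\[
C_d^{-1}N^{2-d}\le s_*\le C_dN^{2-d},
\]
such that the following holds. For each $s\in[0,\infty]\setminus\{1\}$ there is $R_0=R_0(d,N,s)>1$ such that, for all radii with $R\le R_0$, the set $\V(s)$ is nonempty and has
\begin{enumerate}
\item[(a)] exactly one element if $s<s_*$ or $s=\infty$;
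\item[(b)] at least three elements if $s_*<s<1$.
\end{enumerate}
Moreover, let $S$ be the function in \eqref{S} and let $0<s<\infty$. If all roots of $S(\epsilon)=s$ are simple, their number equals the number of elements of $\V(s)$.
\end{theorem}

Thus \emph{every} core conductivity in $(0,1)$ admits three different coatings once $N$ is large and the shell is thin. On the other hand, some upper bound on $R$ is needed in Theorem \ref{main}.

\begin{theorem}\label{sep}
For every $d\ge3$ there is $\Lambda_d$, independent of $N$, such that if $r_j\ge\Lambda_dr_{j+1}$ for all $j$, then $\V(s)$ has exactly one element for every $s\in[0,\infty]$. This element lies in $[1/2,2]^N$.
\end{theorem}

\section{Existence and uniqueness for well separated radii}

In this section $d\ge2$, and $\asymp$ means comparability with constants depending only on $d$. We show that the matrix in \eqref{green} is diagonally dominant after rescaling, for arbitrary conductivities.

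\begin{lemma}\label{dom}
For two structures $\sigma,\tilde\sigma$ with finite core conductivities, put $E_{n,N+1}=1$, $\nu_1=1$ and
\[
\theta_j=\frac{e^{-2\beta h_j}\,\sigma_j\tilde\sigma_j}{(\sigma_j+\sigma_{j+1})(\tilde\sigma_j+\tilde\sigma_{j+1})},\qquad
\nu_{j+1}=\nu_j\theta_je^{-(2(N-j)+1)h_j},\qquad A_{ij}=\frac{E_{N+1-i,j}}{\nu_j}.
\]
If all $h_j$ exceed a constant depending only on $d$, then
\begin{equation}\label{dominant}
\sum_{j\le N+1,\ j\ne i}A_{ij}\le\tfrac12A_{ii},\qquad 1\le i\le N.
\end{equation}
For infinite core conductivity the same holds with the column $j=N+1$ omitted.
\end{lemma}

\begin{proof}
Let $n\ge1$. In the $j$th layer put $v=w/\sigma_j$ and $\tau=t-t_{j+1}$, and let $u_0,v_0\ge0$ be the values at $\tau=0$. By \eqref{ode},
\[
\frac{(n+2\beta)u+nv}{2k}=Ke^{n\tau},\qquad u-v=(u_0-v_0)e^{-(n+2\beta)\tau}
\]
for a constant $K$. The first expression is a convex combination of $u$ and $v$ with weights at least $1/d$. Hence $K\asymp u_0+v_0$ and $u,v\le dKe^{n\tau}$. Also $u\asymp v\asymp Ke^{n\tau}$ for $\tau\ge\log(2d)$. If all $h_j\ge1+\log(2d)$, it follows that
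\[
E_{nj}\asymp e^{2\beta t_j}u(t_j)\tilde u(t_j),\qquad
u(t_j)\asymp e^{nh_j}\Big(1+\frac{\sigma_{j+1}}{\sigma_j}\Big)u(t_{j+1}).
\]
Only the second relation for $j=N$ requires a finite core. Thus $E_{n,j+1}/E_{nj}\asymp\theta_je^{-2nh_j}$, and
\[
A_{i,j+1}/A_{ij}\asymp e^{-(2(j-i)+1)h_j}.
\]
For large $h_j$ this ratio is at most $1/5$ when $j\ge i$ and at least $5$ when $j<i$. So $A_{ij}\le5^{-|i-j|}A_{ii}$, which gives \eqref{dominant}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{plane}(b) and \ref{sep}]
By Lemma \ref{dom} the matrix $(E_{nj})_{n,j\le N}$ is always invertible. Hence \eqref{green} shows that $\V(s)$ has at most one element.

Let $0<s<\infty$ and $\sigma\in\V(s)$, and compare with the homogeneous structure $\tilde\sigma\equiv1$. Then \eqref{green} reads $\sum_{j\le N+1}A_{ij}\nu_j(\sigma_j-1)=0$. By \eqref{dominant}, the numbers $y_j=\nu_j|\sigma_j-1|$ satisfy $y_i\le\frac12\max_jy_j$ for $i\le N$. Hence $y_i\le\frac12y_{N+1}$, and
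\[
|\sigma_i-1|\le\frac{|s-1|}2\prod_{j=i}^N\frac{\sigma_j}{\sigma_j+\sigma_{j+1}}
\le\frac{|s-1|}2\min\Big(1,\frac{\sigma_i}s\Big)\le\frac12\max(1,\sigma_i).
\]
Therefore $\sigma\in[1/2,2]^N$.

The set of $s\in(0,\infty)$ with $\V(s)\neq\emptyset$ contains $1$. It is closed by this bound, and open by Lemma \ref{basic} and the implicit function theorem. So it is all of $(0,\infty)$. Passing to a convergent subsequence gives solutions for $s=0$ and $s=\infty$.
\end{proof}

\section{Proof of the main theorem}

Here $d\ge3$, so $\beta\ge1/2$, and constants $C,C_1,\dots$ depend only on $d$. We use the general form of homotopy invariance of the Brouwer degree.

\begin{theorem}[see \cite{Ze}]\label{hom}
Let $\mathcal O$ be a bounded, relatively open subset of $\R^N\times[s_0,s_1]$ with slices $\mathcal O_s$. Let $F:\overline{\mathcal O}\to\R^N$ be continuous and have no zero on $\overline{\mathcal O}\setminus\mathcal O$. Then $\deg(F(\cdot,s),\mathcal O_s,0)$ does not depend on $s$. The degree on an empty slice is $0$.
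\end{theorem}

At $n=-\beta$, the quotient $Y=w/u$ satisfies
\begin{equation}\label{ric}
Y'=\beta\,\frac{(Y-\sigma)^2}{\sigma},\qquad Y(0)=s.
\end{equation}
So $Y$ is nondecreasing whatever the coatings are. Put $\delta=\min(L,1/L)$. Let $\mathcal K$ be the set of $(\sigma,s)\in(0,\infty)^N\times[1,1+\delta]$ for which $Y$ exists on $[0,L]$ and $Y(L)\le1+\delta$.

\begin{lemma}\label{small}
For $(\sigma,s)\in\mathcal K$ there is a function $\mu$ on $[0,L]$ with
\[
|\sigma-1|,\ |\sigma^{-1}-1|,\ |Y\sigma^{-1}-1|\le\mu,\qquad \int_0^L\mu\,dt\le8\min(1,L).
\]
The set $\mathcal K$ is compact.
\end{lemma}

\begin{proof}
We have $1\le Y\le1+\delta\le2$. Put $y=\sigma/Y$ and $g=(y-1)^2/y$. By \eqref{ric}, $\beta g=Y'/Y$, so $\int_0^L g\le2\delta$. Solving the quadratic equation for $y$ gives $\max(y,1/y)\le1+g+\sqrt g$. Thus we may take $\mu=\delta+2(g+\sqrt g)$, and
\[
\int_0^L\mu\,dt\le\delta L+4\delta+2\sqrt{2\delta L}\le8\min(1,L).
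\]
In particular $\sigma_j^{\pm1}\le1+8/h_j$ on $\mathcal K$. The set is closed by the Arzel\`a--Ascoli theorem, since the solutions of \eqref{ric} stay in $[1,2]$.
\end{proof}

The key step is that the $N$ zeros of $f$ prevent $Y(L)$ from reaching the level $1+\delta$.

\begin{lemma}\label{key}
Let $N\ge2$, and assume \eqref{crowded} with $\kappa_d$ sufficiently small. If $(\sigma,s)\in\mathcal K$ and $Y(L)=1+\delta$, then $\sigma\notin\V(s)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in\V(s)$. For $k\in\mathbb C$ let $(U,V)$ solve
\begin{equation}\label{UV}
U'=\frac k\sigma V,\qquad V'=k\sigma U+2\beta\Big(\frac Y\sigma-1\Big)V,\qquad (U,V)(0)=(1,s).
\end{equation}
Put $u_*(t)=\exp(-\beta\int_0^tY/\sigma)$. Differentiation and \eqref{ric} show that the solution of \eqref{ode} satisfies
\[
u=u_*U,\qquad nw=u_*(kV-\beta YU).
\]
Consider the entire function
\[
G(k)=\frac{nf(n)}{u_*(L)}=k\big(V(L)-U(L)\big)-\beta\delta\,U(L).
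\]
It vanishes at $k_0,k_1,\dots,k_N$. Since $U\equiv1$ when $k=0$, we have $|G(0)|=\beta\delta$.

The matrix of \eqref{UV} differs from $k\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by a matrix of norm at most $(|k|+2\beta)\mu$. Gronwall's inequality for $|U|^2+|V|^2$ and Lemma \ref{small} give
\begin{equation}\label{growth}
|U(L)|+|V(L)|\le C\exp\big(L|\Re k|+8\min(1,L)|k|\big).
\end{equation}

\emph{Step 1: $L$ is bounded below.} Suppose that $L<1/k_2$, so that $\delta=L$. On the circle $|k|=1/L$ we have $|G|\le C/L$ by \eqref{growth}. Jensen's formula with the zeros $k_0,k_1,k_2$ gives
\[
\beta L\le\frac CL\,k_0k_1k_2L^3.
\]
So in all cases $L\ge L_0$, for some $L_0=L_0(d)>0$.

\emph{Step 2: decay in the right half-plane.} Let $\Re k>0$. By \eqref{UV},
\[
(\Re\overline UV)'=\Re k\,\Big(\frac{|V|^2}\sigma+\sigma|U|^2\Big)+2\beta\Big(\frac Y\sigma-1\Big)\Re\overline UV,
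\]
so $\Re\overline UV$ stays positive. Hence $|U|$ and $|V-U|$ are smaller than $|U+V|$. The function $G/\big(2(k+\beta)(U+V)(L)\big)$ is therefore holomorphic and bounded by $1$ in $\Re k>0$. By the Schwarz lemma,
\begin{equation}\label{blaschke}
|G(k)|\le2|k+\beta|\,|(U+V)(L)|\prod_{j=1}^N\Big|\frac{k-k_j}{k+k_j}\Big|.
\end{equation}
For $|k|=\varrho\ge1$, the identity $|k-k_j|^2=|k+k_j|^2-4k_j\Re k$ shows that the logarithm of the product is at most
\[
-2\Re k\sum_{j=1}^N\frac{k_j}{(k_j+\varrho)^2}\le-2\Re k\,\Big(\log\frac N\varrho-C\Big).
\]

\emph{Step 3: averaging.} We average $\log|G|$ over $|k|=\varrho$, using \eqref{growth} on the whole circle and \eqref{blaschke} on its right half. The mean of $|\Re k|$ is $2\varrho/\pi$, and the mean of $\max(\Re k,0)$ is $\varrho/\pi$. Subharmonicity gives
\[
\log(\beta\delta)\le\frac{2\varrho}\pi\Big(C_1+L-\log\frac N\varrho\Big),\qquad\varrho\ge1.
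\]
Take $\varrho=e^{-C_1-2}N/R$. Then either $\varrho<1$ or $\varrho\le\frac\pi4\log\frac1{\beta\delta}$. Since $L\ge L_0$, both cases imply
\begin{equation}\label{Nbound}
N\le C_2R\log(2+L).
\end{equation}
On the other hand, $L\ge L_0$ and \eqref{crowded} give
\[
R\le C_3(R-1)\le\frac{C_3\kappa_dN}{\log\log(8N)}.
\]
If $C_3\kappa_d\le1$, then $R\le N$ and $2+L\le\log(8N)$. Now \eqref{Nbound} yields $N\le C_2C_3\kappa_dN$, which is false for small $\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F(\sigma,s)=(f(1),\dots,f(N))$ and
\[
\mathcal O=\{(\sigma,s)\in\mathcal K:\ Y(L)<1+\delta\}.
\]
This set is relatively open in $\R^N\times[1,1+\delta]$, and its closure lies in the compact set $\mathcal K$. By Lemma \ref{key}, $F$ has no zero on $\overline{\mathcal O}\setminus\mathcal O$. Since $Y$ is nondecreasing, the slice $\mathcal O_{1+\delta}$ is empty. Theorem \ref{hom} gives
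\[
\deg(F(\cdot,1),\mathcal O_1,0)=0.
\]

The point $\mathbf 1=(1,\dots,1)$ lies in $\mathcal O_1$ and is a zero of $F(\cdot,1)$. There $u=w=e^{nt}$, so
\[
E_{nj}=e^{2k_nt_j}-e^{2k_nt_{j+1}}.
\]
This matrix is invertible. Otherwise a nontrivial sum $\sum_{n=1}^Nc_ne^{2k_nt}$ would take the same value at $t_1,\dots,t_{N+1}$. Its derivative would have $N$ real zeros, which is impossible for a nontrivial sum of $N$ real exponentials.

Hence the degree of $F(\cdot,1)$ on a small ball $B$ about $\mathbf 1$ is $\pm1$, and its degree on $\mathcal O_1\setminus\overline B$ is $\mp1$. The degrees of $F(\cdot,s)$ on these two fixed sets are the same for all $s$ close to $1$. Each set then contains an element of $\V(s)$.
\end{proof}

\section{Proportional radii and thin coatings}

\subsection{Proportional radii in the plane}

\begin{proof}[Proof of Theorem \ref{plane}(a)]
Let $r_j/r_{j+1}=\gamma$, and put
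\[
z=\gamma^{-2n},\qquad\eta_j=\frac{\sigma_j-\sigma_{j-1}}{\sigma_j+\sigma_{j-1}},\qquad\rho_j=\frac{w-\sigma_{j-1}u}{w+\sigma_{j-1}u}\Big|_{t=t_j}.
\]
Solving \eqref{ode} in each layer gives
\begin{equation}\label{schur}
\rho_{N+1}=\eta_{N+1},\qquad\rho_j=\frac{\eta_j+z\rho_{j+1}}{1+\eta_jz\rho_{j+1}}.
\end{equation}
We need the rational function $\rho_1(z)$ to vanish at $z_n=\gamma^{-2n}$, $1\le n\le N$. Taking $n=0$ shows that $\rho_1(1)=(s-1)/(s+1)$.

First let $0<s<\infty$. Let $\mathcal C_m$ be the set of pairs $(a,b)$ of real polynomials of degree at most $m$ such that $|a|^2-|b|^2=1$ on $|z|=1$, $a$ has no zero in $|z|\le1$, and $a(0)>0$. For $m\ge1$ the formula
\[
(a,b)=(1-\eta^2)^{-1/2}(\tilde a+\eta z\tilde b,\ \eta\tilde a+z\tilde b)
\]
defines a bijection from $(-1,1)\times\mathcal C_{m-1}$ onto $\mathcal C_m$. Its inverse is
\[
\eta=\frac{b(0)}{a(0)},\qquad(\tilde a,\tilde b)=(1-\eta^2)^{-1/2}\Big(a-\eta b,\ \frac{b-\eta a}z\Big).
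\]
Indeed, $|b|<|a|$ in the closed disk for every pair in these classes, so both maps preserve the absence of zeros. The coefficient of $z^m$ in the identity $a(z)a(1/z)-b(z)b(1/z)=1$ shows that $\deg(a-\eta b)<m$.

Thus $(\eta_1,\dots,\eta_{N+1})\in(-1,1)^{N+1}$ corresponds bijectively to $(a,b)\in\mathcal C_N$, with $\rho_1=b/a$. By the Fej\'er--Riesz theorem, each real polynomial $b$ of degree at most $N$ occurs in exactly one such pair. Our conditions become
\[
b(z_1)=\dots=b(z_N)=0,\qquad b(1)=\frac{s-1}{2\sqrt s},
\]
and exactly one $b$ satisfies them.

If $s=0$ or $s=\infty$, then $\eta_{N+1}=-1$ or $1$. In this case \eqref{schur} is the Schur algorithm for finite Blaschke products. It maps $(-1,1)^N$ bijectively onto the real Blaschke products of degree $N$ with value $\eta_{N+1}$ at $1$. Exactly one of these has the zeros $z_1,\dots,z_N$.
\end{proof}

\subsection{The thin limit}

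Let $d\ge2$ and $N\ge2$. We replace $\sigma_j$ by the unknown $\xi_j=h_j(\sigma_j-\sigma_j^{-1})\in\R$. The transfer matrix of \eqref{ode} across the $j$th layer is
\begin{equation}\label{transfer}
\exp\begin{pmatrix}0&nl_j\\(n+2\beta)c_j&-2\beta h_j\end{pmatrix},\qquad
c_j=\frac{\sqrt{\xi_j^2+4h_j^2}+\xi_j}2,\quad l_j=c_j-\xi_j.
\end{equation}
It is continuous up to $h_j=0$, and smooth there when $\xi_j\ne0$. At $h_j=0$ it acts by
\begin{equation}\label{steps}
w\mapsto w+c(n+2\beta)u\quad\text{if }\xi_j=c\ge0,\qquad u\mapsto u+lnw\quad\text{if }\xi_j=-l\le0.
\end{equation}
These are the highly and weakly conducting interfaces of \cite{BM}.

We call $\xi\in\R^M$ a \emph{ladder}. It acts on the initial vector by \eqref{steps} in the order $j=M,\dots,1$. In this subsection $u$ and $w$ denote the resulting polynomials in $n$, and $f=w-u$. A ladder is \emph{reduced} if its entries are nonzero and alternate in sign, with $\xi_M>0$ if $s=0$ and $\xi_M<0$ if $s=\infty$. Any other ladder acts like a shorter reduced one.

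For a reduced ladder with $M\ge1$, induction shows that the component changed last has degree $M$ and the other has degree $M-1$. This has two consequences.
\begin{enumerate}
\item[(L1)] We have $\deg f=M$. So if $s\ne1$, a ladder of length at most $N$ with $f(1)=\dots=f(N)=0$ is reduced and has length $N$.
\item[(L2)] The sign of $\xi_1$ is determined by the degrees of $u$ and $w$, and its size by the ratio of their leading coefficients. Removing the steps one at a time recovers $\xi$ from $(u,w)$. The recovery is locally smooth, and is unchanged if $(u,w)$ is multiplied by a constant.
\end{enumerate}

\begin{lemma}\label{compact}
Suppose that $h^{(m)}\to0$ in $[0,1]^N$, and that $\xi^{(m)}$ solves $f(1)=\dots=f(N)=0$ with thicknesses $h^{(m)}$ and some core $s_m\in[0,\infty]$. Then $\xi^{(m)}$ is bounded.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\xi_1,\dots,\xi_{j-1}$ converge and $\xi_j\to\pm\infty$ for some $j$. Let $1\le n\le N$. After adding $\beta h_jI$, the exponent in \eqref{transfer} has square $k^2h_j^2I$. So the entries of the transfer matrix are those of $\left(\begin{smallmatrix}1&nl_j\\(n+2\beta)c_j&1\end{smallmatrix}\right)$ multiplied by factors $1+o(1)$, uniformly in $\xi_j$.

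The incoming vector is nonnegative. Hence, just outside the $j$th layer, $w/u\to\infty$ if $\xi_j\to+\infty$, and $w/u\to0$ if $\xi_j\to-\infty$. In the limit we get a ladder of length $j-1<N$, with core $\infty$ or $0$, for which $f(1)=\dots=f(N)=0$. This contradicts (L1).
\end{proof}

By (L1), the limiting problem for $s\in(0,\infty)\setminus\{1\}$ is to find a reduced ladder with
\begin{equation}\label{feps}
f(n)=-2\sqrt s\,\epsilon\prod_{j=1}^N(j-n)\qquad\text{for some }\epsilon\ne0.
\end{equation}
For $d\ge3$, let $\alpha=\alpha(\epsilon)$ be the unique root in $(0,\beta)$ of $\epsilon^2\prod_{j=0}^N(k_j^2-\alpha^2)=\alpha^2$. Define
\[
J(\epsilon)=\frac\beta\pi\int_\R\log\Big(1+\frac{\epsilon^2}{\omega^2}\prod_{j=0}^N(k_j^2+\omega^2)\Big)\frac{d\omega}{\beta^2+\omega^2}
\]
and
\begin{equation}\label{S}
S(\epsilon)=e^{-J(\epsilon)}\quad(\epsilon>0),\qquad
S(\epsilon)=\Big(\frac{\beta+\alpha}{\beta-\alpha}\Big)^2e^{-J(\epsilon)}\quad(\epsilon<0).
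\end{equation}
For $d=2$, define $S(\epsilon)>0$ by $S^{1/2}-S^{-1/2}=-2N!\,\epsilon$.

\begin{lemma}\label{synth}
For each $\epsilon\ne0$ there is exactly one pair $(\xi,s)$, with $\xi$ reduced and $0<s<\infty$, that satisfies \eqref{feps}. It has $s=S(\epsilon)$. The map
\[
\Phi(\xi,s)=s^{-1/2}(f(0),f(1),\dots,f(N))
\]
is a local diffeomorphism at this pair.
\end{lemma}

\begin{proof}
Put $\lambda=k^2-\beta^2$, where $\Re k>0$. Let $\mathcal B$ be the class of functions $Z(\lambda)$ that are holomorphic off $(-\infty,0]$, are nonnegative on $(0,\infty)$, and have $\Im Z\ge0$ for $\Im\lambda>0$. By \cite[Theorem 6.2 and Proposition 7.1]{SSV}, these are exactly the functions
\[
Z=c_0+c\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+\tau}\,d\nu(\tau),\qquad c_0,c\ge0,\quad\nu\ge0,\quad\int\frac{d\nu}{1+\tau}<\infty,
\]
and $\lambda/Z\in\mathcal B$ whenever $0\ne Z\in\mathcal B$. So $\mathcal B$ is preserved by $Z\mapsto Z+c\lambda$ and $Z\mapsto(1/Z+l)^{-1}$ for $c,l\ge0$. It is also preserved by the inverse operations with $c=\lim_{\lambda\to+\infty}Z/\lambda$ and, if $Z$ is not constant, with $l=\lim_{\lambda\to+\infty}1/Z$.

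We regard all polynomials as functions of $k$, and write $g^*(k)=g(-k)$. Put $p=nw$. The steps \eqref{steps} become $p\mapsto p+c\lambda u$ and $u\mapsto u+lp$, and the initial pair is $(1,s(k-\beta))$. Hence every ladder satisfies
\begin{equation}\label{wr}
pu^*-p^*u=2sk,
\end{equation}
\begin{equation}\label{adm}
u(\beta)=1,\qquad p(\beta)=0,\qquad Z:=p/u\in\mathcal B.
\end{equation}

\emph{Step 1: real polynomials satisfying \eqref{wr} and \eqref{adm} come from a ladder.} Subtract $c\lambda u$ from $p$, with $c=\lim Z/\lambda$. This preserves \eqref{wr} and \eqref{adm}, and makes $Z=O(k)$ at infinity. If $u$ is constant, then $(u,p)=(1,s(k-\beta))$. Otherwise $Z-Z^*=2sk/(uu^*)$ tends to $0$, so $Z$ has a finite limit at infinity. The limit is positive, because $Z\in\mathcal B$ and $Z$ is not constant by \eqref{wr}. Subtract $lp$ from $u$, with $l=1/Z(\infty)$. This preserves \eqref{wr} and \eqref{adm} and lowers the degree of $u$. Induction completes the step.

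\emph{Step 2: uniqueness for $d\ge3$.} Define
\[
a=\frac{p+(k+\beta)u}{2\sqrt s},\qquad b=\frac{p-(k-\beta)u}{2\sqrt s},
\]
so that
\begin{equation}\label{back}
u=\sqrt s\,\frac{a-b}k,\qquad p=\sqrt s\,(a+b)-\beta u.
\end{equation}
Then \eqref{feps}, \eqref{wr} and \eqref{adm} give
\begin{equation}\label{ab}
b=\epsilon\prod_{j=0}^N(k_j-k),\qquad aa^*=bb^*-k^2,\qquad a(0)=b(0),\qquad a(\beta)=\frac\beta{\sqrt s}.
\end{equation}
The even polynomial $bb^*-k^2$ is positive on $i\R$. So it equals $a_+a_+^*$ for a unique real polynomial $a_+$ with all zeros in $\Re k<0$ and $a_+(0)>0$.

At a zero of $a$ with $\Re k>0$ we have $u\ne0$ by \eqref{wr}, and $Z+k+\beta=0$. Since $Z\in\mathcal B$, such a zero lies in $(0,\beta)$. The only zero of $bb^*-k^2$ in this interval is $\alpha$, and it is simple. The signs of $a(\beta)$ and $a(0)$ now force
\begin{equation}\label{choice}
a=a_+\quad(\epsilon>0),\qquad a=\frac{k-\alpha}{k+\alpha}\,a_+\quad(\epsilon<0).
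\end{equation}
Poisson's formula for $\log|a_+(k)/k|^2$ gives $a_+(\beta)^2=\beta^2e^{J(\epsilon)}$. Hence $s=\beta^2/a(\beta)^2=S(\epsilon)$. Finally, \eqref{back} and (L2) determine $\xi$.

\emph{Step 3: existence for $d\ge3$.} Define $b$, $a$, $s$, $u$, $p$ by \eqref{ab}, \eqref{choice} and \eqref{back}. Then $u$ and $p$ are real polynomials that satisfy \eqref{wr}, $u(\beta)=1$ and $p(\beta)=0$. By Step 1 it remains to show that $Z\in\mathcal B$.

For $0\le\tau<1$ the polynomial $a-\tau b$ has degree $N+1$. It has no zero on $i\R$, where $|a|\ge|b|>0$. So it has as many zeros in $\Re k>0$ as $a$ does. There is none if $\epsilon>0$. If $\epsilon<0$ there is one, and it lies in $(0,\beta)$ because $a-\tau b$ changes sign there. By Hurwitz's theorem, $u$ has no zero in $\Re k>0$, except possibly one simple zero $k'\in(0,\beta)$ when $\epsilon<0$. At that zero $u'(k')>0$ and $p(k')=2\sqrt s\,b(k')<0$, so $Z$ has a negative residue.

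On the imaginary axis, \eqref{wr} gives $u(i\omega)\ne0$ and $\Im Z(i\omega)=s\omega/|u(i\omega)|^2$ for $\omega\ne0$. If $u(0)=0$, then \eqref{wr} gives $p(0)u'(0)=-s$. This pole is also simple with a negative residue.

It remains to examine $k=\infty$. The leading coefficients of $a$ and $b$ are equal or opposite, and that of $a$ is positive. If they are opposite, $Z$ has a finite real limit by \eqref{back}. Suppose that they are equal. The zeros of $a$ have sum less than $\beta$, and those of $b$ have sum greater than $\beta$. So $a-b$ has degree $N$ and a positive leading coefficient. Since $\deg u=N-1\ge1$, we have $Z-Z^*\to0$. Therefore $Z=ck^2+c_0+O(1/k)$ with $c>0$ and $c_0$ real.

Thus $Z$ is holomorphic in the quadrant $\Re k>0$, $\Im k>0$, and $\liminf\Im Z\ge0$ at every boundary point, including $\infty$. By the minimum principle $\Im Z\ge0$ in the quadrant. Then $Z$ is nondecreasing on $[\beta,\infty)$, and $Z(\beta)=0$. Hence $Z\in\mathcal B$.

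\emph{Step 4: the plane.} If $\beta=0$, then $f(0)=s-1$, so \eqref{feps} forces $s=S(\epsilon)$. Both $a$ and $b$ are divisible by $k$. Put $\hat a=a/k$ and $\hat b=b/k$. Then
\[
\hat a\hat a^*=1+\hat b\hat b^*,\qquad\hat a(0)=\frac{s+1}{2\sqrt s},\qquad\hat b(0)=\frac{s-1}{2\sqrt s}.
\]
As in Step 2, $\hat a$ has no zero in $\Re k\ge0$, and this determines it. Conversely, this choice of $\hat a$ gives $u(0)=1$ and $p(0)=0$. Step 3 applies with $\hat a-\tau\hat b$ in place of $a-\tau b$, and $Z$ now has no pole in $\Re k\ge0$.

\emph{Step 5: the differential.} Let $(\dot\xi,\dot s)$ lie in the kernel of $d\Phi$. Since $\deg f\le N$, we have $\dot b=0$, and so $\dot aa^*+a\dot a^*=0$. By \eqref{choice}, $a$ and $a^*$ are coprime; for $d=2$ we use $\hat a$ instead. Hence $\dot a$ is a constant multiple of $a$, and the constant must be zero. Now $\dot s=0$, by the formula for $a(\beta)$ if $d\ge3$ and by the formula for $\hat b(0)$ if $d=2$. So $\dot u=\dot p=0$, and $\dot\xi=0$ by (L2).
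\end{proof}

Since $\Phi$ is analytic, Lemma \ref{synth} shows that $S$ is analytic on $\R\setminus\{0\}$. For $d=2$ it decreases from $\infty$ to $0$ on $\R$, with $S'<0$ and $S(0)=1$. In higher dimensions it is not monotone.

\begin{lemma}\label{shape}
Let $d\ge3$. On $(0,\infty)$ we have $S'<0$, and $S$ decreases from $1$ to $0$. On $(-\infty,0)$ we have $S(0-)=1$ and $S(-\infty)=\infty$. The number $s_*=\min_{\epsilon<0}S(\epsilon)$ lies in $(0,1)$ and is comparable to $N^{2-d}$, with constants depending only on $d$.
\end{lemma}

\begin{proof}
The function $J$ has a positive derivative with respect to $|\epsilon|$, and its limits are $0$ and $\infty$. This proves the first claim. As $\epsilon\to0$ we have $\alpha=O(|\epsilon|)$, so $S(0-)=1$. Restricting the integral to $|\omega|\ge|\epsilon|^{-1/N}$ gives $J\ge c|\epsilon|^{1/N}$ for small $\epsilon$, with $c>0$. Since $N\ge2$, it follows that $S(\epsilon)<1$ for small $\epsilon<0$.

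By the definition of $\alpha$, the argument of the logarithm in $J$ is $1+\Gamma_0\Gamma_1$, where
\[
\Gamma_0=\frac{\alpha^2(\beta^2+\omega^2)}{\omega^2(\beta^2-\alpha^2)},\qquad
1+\Gamma_0=\frac{\beta^2(\alpha^2+\omega^2)}{\omega^2(\beta^2-\alpha^2)},\qquad
\Gamma_1=\prod_{j=1}^N\frac{k_j^2+\omega^2}{k_j^2-\alpha^2}\ge1.
\]
We use $\Gamma_0\Gamma_1\le1+\Gamma_0\Gamma_1\le(1+\Gamma_0)\Gamma_1$ and
\[
\frac\beta\pi\int_\R\frac{\log(\omega^2+y^2)}{\beta^2+\omega^2}\,d\omega=2\log(\beta+y),\qquad y\ge0.
\]
For $\epsilon<0$ this gives
\[
\frac{\beta+\alpha}{\beta-\alpha}\le Q\,S(\epsilon)\le\frac{(\beta+\alpha)^3}{4\alpha^2(\beta-\alpha)},\qquad Q=\prod_{j=1}^N\frac{(k_j+\beta)^2}{k_j^2-\alpha^2}.
\]
The product $Q$ lies between $\prod_{j=1}^N(1+\beta/k_j)^2$ and $\prod_{j=1}^N(1+2\beta/j)$, so it is comparable to $N^{2\beta}$. As $\epsilon\to-\infty$ we have $\alpha\to\beta$, and hence $S\to\infty$. The left inequality gives the lower bound for $s_*$. The right inequality with $\alpha=\beta/2$ gives the upper bound.
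\end{proof}

\begin{proof}[Proof of Theorems \ref{plane}(c) and \ref{thin}]
Let $s\in(0,\infty)\setminus\{1\}$. By (L1) and Lemma \ref{synth}, the solutions at $h=0$ correspond bijectively to the roots of $S(\epsilon)=s$. There are finitely many, since $S$ is analytic and its limits at $0$ and $\pm\infty$ differ from $s$.

Near such a solution, treat the core conductivity as a further unknown $s'$ and add the equation $s'=s$. In the coordinates $(\epsilon,y)\in\R\times\R^N$ given by $\Phi=(-2N!\,\epsilon,y)$, the system becomes
\[
\tilde S(\epsilon,y)=s,\quad y=0,\qquad\text{where }\tilde S(\epsilon,0)=S(\epsilon).
\]
If $S-s$ changes sign at the root, the local degree is $\pm1$. The system is continuous in $h$, so it has a nearby solution for all small $h$. If the root is simple, the implicit function theorem gives exactly one nearby solution, since all $\xi_j\ne0$. By Lemma \ref{compact}, every solution for small $h$ is close to a solution at $h=0$. This proves the statement about simple roots.

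For $d=2$ there is one root, and it is simple. For $d\ge3$, Lemma \ref{shape} gives a single simple root if $s<s_*$, at least three sign changes if $s_*<s<1$, and at least one sign change in every case.

Finally let $s=0$ or $s=\infty$. The ladders of Lemma \ref{synth} with $S(\epsilon)\to s$ are bounded by Lemma \ref{compact}, so a solution exists at $h=0$. If $s=0$, then $u$ and $p$ are even in $k$, and $nf=(p+\beta u)-ku$. If $s=\infty$, then $u/n$ and $w$ are even in $k$, and $f=(w+\beta u/n)-ku/n$. In both cases $(u,w)$ is a linear function of $f$. The $N$ equations determine $f$ up to a constant factor. So (L2) shows that the solution is unique and that the Jacobian has trivial kernel. Lemma \ref{compact} and the implicit function theorem finish the proof.
\end{proof}

\section{An explicit illustration}

Let $d=3$ and $N=2$. For the ladder $\xi=(c,-l)$, formula \eqref{steps} gives $u=1+lsn$ and $w=s+c(n+1)u$. The equations $f(1)=f(2)=0$ are equivalent to
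\[
ls=\frac c{1-4c},\qquad s=\frac{(1-2c)(1-3c)}{1-4c},\qquad 0<c<\frac14.
\]
With $y=1-4c\in(0,1)$ we have $s=(y^{-1}+4+3y)/8$. The minimum of this function is
\[
s_*(3,2)=\frac{2+\sqrt3}4\approx0.933.
\]
For the ladder $\xi=(-l,c)$ the equations are
\[
l=\frac c{s+4c},\qquad(1-s-c)(s+4c)=2c^2.
\]
They have one positive solution if $s<1$ and none otherwise. So two sufficiently thin spherical coatings cancel the first two GPTs in exactly three ways if $s_*<s<1$, and in exactly one way if $s<s_*$ or $s>1$.

For $s=15/16$, the three pairs $(\sigma_1,\sigma_2)$ are asymptotic, as $h_1,h_2\to0$, to
\[
\Big(\frac1{8h_1},\frac{15h_2}4\Big),\qquad\Big(\frac1{12h_1},\frac{15h_2}2\Big),\qquad\Big(\frac{h_1}l,\frac c{h_2}\Big),
\]
where $c=(\sqrt{481}-11)/192\approx0.0569$ and $l=c/(s+4c)\approx0.0489$. In the first two the outer coating is highly conducting, and in the third it is nearly insulating.

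\end{document}
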